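\documentclass{amsart}

\usepackage[margin=1.10in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{vol}

\title{Multiplicative weights and hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Greb\'ik, Marks, Rozho\v{n}, and
  Shinko on the hyperfiniteness of increasing unions of Borel graphs of slow
  intermediate growth. The proof applies to pointwise volume growth
  $\exp(O(r^{1/4}))$, which improves their exponent $\gamma \approx 0.1523$. It
  uses no dimension theory. Instead, we choose partitions with locally minimal
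  weighted boundary, and double the weight of a point whenever it lies on a
  boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relationship between volume growth and hyperfiniteness.
Weiss \cite{W} asked whether the orbit equivalence relations of Borel actions of
countable amenable groups are always hyperfinite. Among the known cases are
finitely generated groups of polynomial growth \cite{JKL}, and the countable
groups that are abelian \cite{GJ}, locally nilpotent \cite{SS}, or polycyclic
\cite{CJMSTD}.

A growth bound can force hyperfiniteness even when no group is present.
Bernshteyn and Yu \cite{BY} proved this for Borel graphs of polynomial growth, by
bounding the Borel asymptotic dimension introduced in \cite{CJMSTD}. Greb\'ik,
Marks, Rozho\v{n}, and Shinko \cite[Theorem A]{GMRS} then treated increasing
unions of graphs, and more generally decreasing sequences of metrics, of
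pointwise growth $\exp(O(r^\gamma))$. Here $\gamma \approx 0.1523$ is the real
solution of $(1-\gamma)^3 = 4\gamma$. They also report that a dimension bound
announced by Yu, proved with the Lov\'asz Local Lemma, raises the exponent to
$3 - 2\sqrt{2} \approx 0.1716$.

Our purpose is to give a simpler proof of their theorem. The argument yields the
exponent $1/4$, and since $\gamma < 1/4$, the following statement contains
theirs.

\begin{thmA}
  Let $\rho_0 \geq \rho_1 \geq \ldots$ be Borel extended metrics on a standard
  Borel space $X$. Assume that for each $m \in \N$ and $x \in X$ there is $C > 0$
  such that $|B^{\rho_m}_r(x)| \leq \exp(Cr^{1/4})$ for all sufficiently large
  $r$. Then the union $\bigcup_m E_{\rho_m}$ of their finite distance
  equivalence relations is hyperfinite.
\end{thmA}

The proof in \cite{GMRS} passes through a theory of Borel dimension growth.
Iterated ball carving, organized into F{\o}lner layerings, gives covers by few
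separated families. These covers are expanded into matrices of families, each
generated from the rows of the preceding matrix, in order to bound how often a
pair of points is divided. A further argument with labeled walks handles
pointwise growth bounds.

We construct the partitions witnessing hyperfiniteness directly, and one
inequality replaces both the dimension estimate and the matrices. Give the points
of $X$ weights, and take a partition whose boundary cannot be made lighter by
turning a ball into a single piece. Then the boundary inside a ball weighs no
more than a thin shell around that ball. So \emph{doubling the weights on the
boundary costs no more than slightly enlarging the ball}. If we repeat this, the
weight of a point is exponential in the number of boundaries containing it, yet
is at most the cardinality of a ball. We obtain such partitions in
Section~\ref{sec:minimal}. In Section~\ref{sec:hyp} we compose them across scales
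to prove the following criterion.

\begin{thmB}
  Let $(r_n)$, $(s_n)$, $(t_n)$ be sequences of positive integers with
  \[
    r_n = 2 s_n t_{n+1} \quad\text{and}\quad s_{n+1} = 3r_n
  \]
  for all $n \in \N$. If a Borel extended metric space $(X,\rho)$ satisfies
  $\vol(r_n) < 2^{t_n}$ for all $n$, then $E_\rho$ is hyperfinite.
\end{thmB}

Theorem A follows by merging the metrics $\rho_m$ into one, using an explicit
formula.

Several of the ingredients are borrowed. Comparing a minimal separating set with
spheres is the method of Papasoglu \cite{P20,P23}, who applied it to Uryson width
and to the classical asymptotic dimension of graphs of polynomial growth. The
potential function that lets us reach a local minimum in a Borel way is the one
Conley and Tamuz \cite{CT} used for unfriendly colorings. Doubling weights is the
multiplicative weights method \cite{AHK}, which is a known way of producing
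covers from partitions in finite graphs \cite[Theorem 5.5]{REGH}. The general
plan of adjusting partitions at smaller scales, so that each pair is divided only
finitely often, goes back to Gao and Jackson \cite{GJ} and underlies
\cite[Theorem 7.3]{CJMSTD} and \cite[Theorem C]{GMRS}. The last of these is the
closest earlier result to Theorem B. Finally, our formula for merging metrics is
a variant of the constructions in \cite[Sections 4 and 7]{GMRS}.

\section{Preliminaries}

\subsection{Extended metric spaces}

A \define{Borel extended metric} on a standard Borel space $X$ is a Borel
function $\rho \colon X^2 \to [0,\infty]$ satisfying the axioms of a metric. We
write
\[
  E_\rho \coloneqq \{(x,y) : \rho(x,y) < \infty\}, \qquad
  B_r(x) \coloneqq \{y : \rho(x,y) \leq r\}, \qquad
  \vol(r) \coloneqq \sup_{x \in X} |B_r(x)|,
\]
with a superscript naming the metric when necessary. The metric is
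\define{locally finite} if all balls of finite radius are finite. It has
\define{uniformly subexponential growth} if $\vol(r)$ is always finite and
$\log \vol(r) \in o(r)$. In that case, for every $z \in X$ and $q \in (0,1)$,
with the convention $q^\infty = 0$, we have
\begin{equation}\label{eq:summable}
  \sum_{y \in X} q^{\rho(z,y)} \leq \sum_{j \in \N} \vol(j+1)\, q^j < \infty.
\end{equation}
Given $w \colon X \to \N$, the \define{weight} of a finite set $A$ is
$w(A) \coloneqq \sum_{y \in A} w(y)$.

\subsection{Descriptive set theory}

An equivalence relation is \define{hyperfinite} if it is the union of an
increasing sequence of Borel equivalence relations whose classes are finite. We
need just two outside results.

The first is the Lusin--Novikov theorem \cite[Theorem 18.10]{K95}: a Borel
relation with countable sections is a countable union of graphs of Borel partial
functions. Thus quantifying, summing, or minimizing over the points of a ball in
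a locally finite Borel extended metric preserves Borelness. We use this without
further comment.

The second is that the vertex set of a locally finite Borel graph can be
partitioned into countably many Borel independent sets
\cite[Proposition 4.5]{KST}.

\section{Locally minimal boundaries}
\label{sec:minimal}

We describe a partition as the set of fibers of a map from $X$ to itself, so that
partitions can be composed.

\begin{defn}
  A map $g \colon X \to X$ has \define{displacement at most $R$} if
  $\rho(x,g(x)) \leq R$ for all $x$. Its \define{$s$-boundary} is
  \[
    \partial_s g \coloneqq \{x \in X : g \text{ is not constant on } B_s(x)\}.
  \]
\end{defn}

Displacement bounds add under composition, and
$\partial_s(f \circ g) \subseteq \partial_s g$ for every $f$.

\begin{lem}\label{lem:minimal}
  Let $(X,\rho)$ be a Borel extended metric space of uniformly subexponential
  growth, let $s,R$ be positive integers, and let $w \colon X \to \N$ be bounded
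  and Borel. Then there is a Borel map $g \colon X \to X$ of displacement at most
  $R$ such that
  \begin{equation}\label{eq:minimal}
    w(B_r(x) \cap \partial_s g) \leq w(B_{r+2s}(x) \setminus B_r(x))
  \end{equation}
  for all $x \in X$ and all integers $r$ with $0 \leq r \leq R - 2s$.
\end{lem}

\begin{proof}
  Suppose $g$ has displacement at most $R$. Call $x$ \define{bad} for $g$ if
  \eqref{eq:minimal} fails for some allowed $r$. To \define{repair} $x$, take the
  least such $r$ and redefine $g$ to have the constant value $x$ on
  $B_{r+s}(x)$. The displacement remains at most $R$. The new $s$-boundary misses
  $B_r(x)$, and it agrees with the old one outside $B_{r+2s}(x)$. Since
  \eqref{eq:minimal} failed, the integer $w(B_R(x) \cap \partial_s g)$ strictly
  decreases.

  Partition $X$ into countably many Borel sets in each of which distinct points
  are more than $2R$ apart. List these sets as $C_0, C_1, \ldots$, with each one
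  appearing infinitely often. Let $g_0$ be the identity, and obtain the Borel map
  $g_{i+1}$ from $g_i$ by repairing all points of $C_i$ that are bad for $g_i$.
  These repairs do not interact: repairing $x$ changes the map only on
  $B_{R-s}(x)$, which meets $B_s(y)$ only if $y \in B_R(x)$, and the balls
  $B_R(x)$ for $x \in C_i$ are disjoint.

  We show that each $z \in X$ is repaired only finitely often. Let $M$ be an
  upper bound for the weights of all $R$-balls, and fix $q \in (0,1)$ with
  $M(1-q^{2R}) \leq 1/2$. The potential
  \[
    \Phi_i \coloneqq \sum_{y \in \partial_s g_i} w(y)\, q^{\rho(z,y)}
  \]
  is finite by \eqref{eq:summable}. Suppose $x$ is repaired at step $i$ and
  $d \coloneqq \rho(z,x) < \infty$. The weight of the boundary in $B_R(x)$ falls
  from some $a \leq M$ to at most $a-1$. Hence the contribution of $B_R(x)$ to
  the potential falls by at least
  \[
    a q^{d+R} - (a-1) q^{d-R}
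    = q^{d-R}\bigl(1 - a(1-q^{2R})\bigr) \geq \tfrac12 q^{d-R}.
  \]
  Repairs at infinite distance from $z$ have no effect on the potential. So the
  nonnegative sequence $(\Phi_i)$ never increases, and it drops by at least $1/2$
  whenever $z$ itself is repaired. This can happen only finitely often.

  The value $g_i(y)$ changes only when a point of the finite set $B_R(y)$ is
  repaired. Thus the maps $g_i$ stabilize on every ball, and their limit $g$ is
  Borel and has displacement at most $R$. A point that is bad for $g$ would be
  bad for all but finitely many $g_i$, and so would be repaired infinitely often.
  Hence there is no such point.
\end{proof}

We will use the lemma in the following form. If $w'$ is obtained by doubling $w$
on a subset of $\partial_s g$, then adding $w(B_r(x))$ to both sides of
\eqref{eq:minimal} gives
\begin{equation}\label{eq:doubling}
  w'(B_r(x)) \leq w(B_{r+2s}(x))
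  \qquad \text{for all $x \in X$ and integers $0 \leq r \leq R-2s$.}
\end{equation}

\section{Hyperfiniteness}
\label{sec:hyp}

Each use of \eqref{eq:doubling} adds $2s$ to the radius, so near a given point we
can afford only $R/(2s)$ doublings. To build infinitely many partitions, we use
the next larger scale to ensure that few of their boundaries come near that point
at all.

\begin{proof}[Proof of Theorem B]
  Note that $r_{n+1} \geq 6r_n$ and $s_n \to \infty$. If
  $r_n \leq r \leq r_{n+1}$, then $\log_2 \vol(r) < t_{n+1} \leq r/(2s_n)$. So
  $X$ has uniformly subexponential growth.

  We define Borel maps $f_{k,n} \colon X \to X$ for $n \leq k$ by recursion on
  $k$, and write
  \[
    Z_{k,n} \coloneqq \partial_{s_n} f_{k,n}.
  \]
  At stage $k$, let $f_{k,k}$ be the identity. Then for $n = k-1, \ldots, 0$ in
  turn, put
  \[
    w_{k,n}(x) \coloneqq 2^{|\{l \,:\, n < l < k \text{ and } x \in Z_{l,n}\}|}
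    \qquad\text{and}\qquad
    f_{k,n} \coloneqq f_{k,n+1} \circ g_{k,n},
  \]
  where $g_{k,n}$ is given by Lemma~\ref{lem:minimal} with $s = s_n$, $R = r_n$,
  and $w = w_{k,n}$. Thus $w_{n+1,n} \equiv 1$, and for $k > n$ the function
  $w_{k+1,n}$ is obtained by doubling $w_{k,n}$ on the set
  $Z_{k,n} \subseteq \partial_{s_n} g_{k,n}$.

  \medskip
  \emph{Claim:} If $n \leq K$, then each $x \in X$ belongs to $Z_{k,n}$ for at
  most $t_n$ indices $k \in \{n, \ldots, K\}$.
  \medskip

  We fix $K$ and use downward induction on $n$. The case $n = K$ holds because
  $t_K \geq 1$. Let $n < K$ and $x \in X$. By the induction hypothesis, the set
  \[
    J \coloneqq \{k : n < k \leq K \text{ and } x \in Z_{k,n+1}\}
  \]
  has at most $t_{n+1}$ elements. So the radii
  $p_k \coloneqq 2s_n |\{l \in J : l \geq k\}|$ are all at most $r_n$. We check
  that
  \begin{equation}\label{eq:step}
    w_{k+1,n}(B_{p_{k+1}}(x)) \leq w_{k,n}(B_{p_k}(x))
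    \qquad \text{for } n < k \leq K.
  \end{equation}
  If $k \in J$, then $p_k = p_{k+1} + 2s_n$, and this is \eqref{eq:doubling}. If
  $k \notin J$, then $p_k = p_{k+1}$, and $f_{k,n+1}$ is constant on
  $B_{s_{n+1}}(x) = B_{3r_n}(x)$. As $g_{k,n}$ has displacement at most $r_n$,
  the map $f_{k,n}$ is constant on $B_{2r_n}(x)$. Since $s_n \leq r_n$, the set
  $Z_{k,n}$ misses $B_{r_n}(x)$, so the two sides of \eqref{eq:step} are equal.

  Since $p_{K+1} = 0$, chaining the inequalities \eqref{eq:step} gives
  \[
    w_{K+1,n}(x) \leq w_{n+1,n}(B_{p_{n+1}}(x)) \leq \vol(r_n) < 2^{t_n}.
  \]
  So $x \in Z_{k,n}$ for at most $t_n - 1$ indices $k$ with $n < k \leq K$. The
  index $k = n$ adds at most one more, which proves the claim.

  \medskip
  Now let $x \mathrel{F_m} y$ if $f_{k,0}(x) = f_{k,0}(y)$ for all $k \geq m$.
  These Borel equivalence relations increase with $m$. Since $f_{m,0}$ has
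  bounded displacement, $F_m$ is contained in $E_\rho$ and has finite classes.

  Conversely, suppose $\rho(x,y) < \infty$, and choose $n$ with
  $\rho(x,y) \leq r_n$. For $k > n$ we have $f_{k,0} = f_{k,n+1} \circ h$, where
  $h = g_{k,n} \circ \cdots \circ g_{k,0}$ has displacement at most
  $r_0 + \cdots + r_n \leq 2r_n$. So $h(x)$ and $h(y)$ both lie in
  $B_{3r_n}(x) = B_{s_{n+1}}(x)$, and hence $f_{k,0}(x) = f_{k,0}(y)$ unless
  $x \in Z_{k,n+1}$. As $K$ was arbitrary in the claim, there are at most
  $t_{n+1}$ such exceptions $k > n$. Therefore $E_\rho = \bigcup_m F_m$.
\end{proof}

It remains to replace a sequence of metrics with pointwise growth bounds by one
metric with a uniform bound. The new metric may use any $\rho_m$, but must pay a
toll large enough for the growth bound on $\rho_m$ to have taken effect.

\begin{lem}\label{lem:merge}
  Let $\rho_0 \geq \rho_1 \geq \ldots$ be locally finite Borel extended metrics
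  on $X$, and let $(r_n)$, $(t_n)$ be sequences of positive integers. Assume that
  for each $m$ and $z \in X$,
  \begin{equation}\label{eq:pointwise}
    |B^{\rho_m}_{2r_n}(z)| < 2^{t_n}
  \end{equation}
  for all but finitely many $n$. Then there is a Borel extended metric $\rho$
  with $E_\rho = \bigcup_m E_{\rho_m}$ and $\vol^\rho(r_n) < 2^{t_n}$ for all
  $n$.
\end{lem}

\begin{proof}
  Let $c_m(z)$ be the least integer $c > m$ such that \eqref{eq:pointwise} holds
  for every $n$ with $r_n \geq c$. Set $\rho(x,x) \coloneqq 0$, and for
  $x \neq y$ set
  \[
    \rho(x,y) \coloneqq \min_{m \in \N,\ z \in X}
    \bigl(\rho_m(x,z) + c_m(z) + \rho_m(z,y)\bigr).
  \]
  The minimum exists, since only finitely many pairs $(m,z)$ give a value below
  any finite bound. Call a pair attaining it a \define{witness} for $(x,y)$. The
  function $\rho$ is Borel, symmetric, and positive off the diagonal. If $(m,z)$
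  is a witness for $(x,y)$, then
  \begin{equation}\label{eq:witness}
    \rho_l(x,y) \leq \rho(x,y) \qquad \text{for all } l \geq m.
  \end{equation}
  Also $\rho(x,y) \leq c_m(x) + \rho_m(x,y)$ for every $m$. So $\rho(x,y)$ is
  finite exactly when some $\rho_m(x,y)$ is.

  For the triangle inequality, let $x,y,y'$ be distinct, and take witnesses
  $(m,z)$ for $(x,y)$ and $(m',z')$ for $(y,y')$. By symmetry we may assume
  $m \geq m'$. Then by \eqref{eq:witness},
  \[
    \rho(x,y') \leq \rho_m(x,z) + c_m(z) + \rho_m(z,y) + \rho_m(y,y')
    \leq \rho(x,y) + \rho(y,y').
  \]

  Finally, consider a ball $A = B^\rho_{r_n}(x)$, which we may assume is not a
  singleton. Choose a witness for $(x,y)$ for each $y \in A \setminus \{x\}$.
  Their first coordinates are less than $r_n$, so let $(m,z)$ be one whose first
  coordinate is largest. By \eqref{eq:witness} and the inequality
  $\rho_m(x,z) \leq r_n$,
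  \[
    A \subseteq B^{\rho_m}_{r_n}(x) \subseteq B^{\rho_m}_{2r_n}(z).
  \]
  Since $c_m(z) \leq r_n$, it follows that $|A| < 2^{t_n}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
  The growth assumption implies that each $\rho_m$ is locally finite. Put
  \[
    s_0 = t_0 = 1, \qquad t_{n+1} = 12t_n^2, \qquad
    r_n = 2s_nt_{n+1}, \qquad s_{n+1} = 3r_n.
  \]
  By induction $s_n = 2^{-n}t_n^2$, and so $r_n = 24 \cdot 2^{-n} t_n^4$. Thus
  $r_n \to \infty$ and $(2r_n)^{1/4} \in o(t_n)$. The growth assumption now
  shows that for each $m$ and $z$, the bound \eqref{eq:pointwise} holds for all
  large $n$. Lemma~\ref{lem:merge} provides a metric $\rho$ with
  $E_\rho = \bigcup_m E_{\rho_m}$, and this relation is hyperfinite by Theorem B.
\end{proof}

\begin{remark}
  If one takes $t_{n+1} \approx t_n^\beta$ in Theorem B, with $\beta > 1$, then
  $r_n = t_n^{\beta^2/(\beta-1) + o(1)}$. The least value of $\beta^2/(\beta-1)$
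  is $4$, attained at $\beta = 2$, and this is the source of the exponent $1/4$.
  In particular, our argument does not settle whether all Borel graphs of
  uniformly subexponential growth are hyperfinite.
\end{remark}

\end{document}
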